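\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title[Normality of minimal lc centers on fourfolds]{Normality of minimal log canonical centers of fourfolds in positive characteristic}
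\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\textsc{Abstract.} We prove that a minimal log canonical center of a fourfold pair in characteristic $p>5$ is normal if the fourfold is of klt type at the generic point of the center. In particular, plt centers on fourfolds are normal. We also treat centers with a unique log canonical place. Neither resolution of singularities nor the minimal model program is assumed in dimension four. Examples in characteristics $3$ and $5$ show that the bound on $p$ is optimal.
\end{quote}

\tableofcontents

\section{Introduction}

Many arguments in birational geometry proceed by restricting to a minimal log canonical center, and they need this center to be normal. In characteristic $0$ normality was proved by Kawamata \cite{Kaw97} for varieties of klt type, and later by Ambro and Fujino in general; see \cite[\S 4.3]{Kol13}. These proofs use resolution of singularities and Kodaira-type vanishing.

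In characteristic $p>0$ the known results are the following.
\begin{itemize}
\item \textbf{Threefolds.} For $p>5$, plt centers are normal by Hacon--Xu \cite{HX15} and Bernasconi--Koll\'ar \cite{BK23}. Minimal lc centers are normal by Das--Hacon \cite{DH16} on $\bQ$-factorial klt threefolds, and by Arvidsson--Posva \cite{AP} in general, also in mixed characteristic. The vanishing theorems behind these results were recently extended in \cite{Bhu,AB}. For $p=2$ there are non-normal plt centers \cite{CT19}.
\item \textbf{Fourfolds.} Parts of the minimal model program (MMP) hold for $p>5$ if log resolutions are assumed to exist \cite{HW23}. In every characteristic there are lc centers that are not weakly normal \cite{Kol23}.
\item \textbf{Higher dimensions.} Bernasconi constructed non-normal plt centers in dimension $2p+2$. He asked whether plt centers of fixed dimension are normal for large $p$ \cite[Question 1]{Ber19}.
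\end{itemize}

Our main result is Kawamata's theorem in dimension four. We work over an algebraically closed field $k$ of characteristic $p$.

\begin{theoremintro}\label{thm:A}
Let $(X,\Delta)$ be a log canonical fourfold pair with $p>5$, and let $Z$ be a minimal lc center. If $X$ is of klt type at the generic point of $Z$, then $Z$ is normal.

In particular, $Z$ is normal whenever it is a divisor, and every plt center on a fourfold is normal.
\end{theoremintro}

The coefficients of $\Delta$ are arbitrary, $X$ need not be $\bQ$-Gorenstein, and we do not assume that $(X,\Delta)$ has a log resolution. As in \cite{AP}, we can also treat centers along which $X$ is not of klt type, for instance surfaces of simple elliptic singularities.

\begin{theoremintro}\label{thm:B}
There is an absolute constant $p_0$ with the following property. Let $Z$ be a minimal lc center of a log canonical fourfold pair with $p>5$, and assume that exactly one lc place has center $Z$. If $\dim Z\geq 2$ or $p>p_0$, then $Z$ is normal.
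\end{theoremintro}

The proofs for threefolds begin by extracting an lc place $E$ with the MMP. We cannot do this, so we study instead the graded ring $G$ of the valuation $\ord_E$. Its part of degree zero is $\sO_Z$, and we show that all of $G$ is finitely generated and normal (Theorem \ref{thm:graded}). There are three steps.
\begin{enumerate}
\item Using the Cartier operator, we embed $G$ in a section ring $A$ of a klt log Calabi--Yau threefold $T$ over $Z$. The two rings agree away from finitely many points of $T$ (Section \ref{sec:graded}).
\item We prove a Kawamata--Viehweg vanishing theorem on $T$ (Section \ref{sec:vanishing}).
\item This vanishing lifts $A$ to a ring containing the completion of $\sO_X$, and a dimension count shows that the two rings are equal (Section \ref{sec:normality}).
\end{enumerate}
The first step combines Schwede's $F$-adjunction \cite{Sch09} with the iteration used by Siu and P\u{a}un for the invariance of plurigenera \cite{Pau07}. It plays the role of saturation and of the extension theorem in the work of Shokurov and Hacon--McKernan on restricted algebras \cite{HM10}. The second step follows the filtration method of \cite{HW19,BK23,Arv}, and uses Kawakami's work on surfaces \cite{Kaw22}.

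The bound on $p$ in both theorems is optimal.

\begin{theoremintro}\label{thm:C}
For each $p\in\{2,3,5\}$ there is a plt fourfold pair with a non-normal plt center.
\end{theoremintro}

For $p=2$ this follows at once from \cite{CT19}. The examples for $p=3,5$ are constructed in Section \ref{sec:examples}. Together, Theorems \ref{thm:A} and \ref{thm:C} settle Bernasconi's question for fourfolds.

Our method does not reach the following cases.

\begin{question}
Do Theorems \ref{thm:A} and \ref{thm:B} hold in mixed characteristic? Is a two-dimensional minimal lc center normal if the transversal singularity of $X$ along it is a cusp or a quotient of a cusp?
\end{question}

\section{Preliminaries}

\subsection{Conventions and notations}
Varieties are integral and quasi-projective over $k$. A \emph{pair} $(X,\Delta)$ consists of a normal variety and an effective $\bQ$-divisor such that $K_X+\Delta$ is $\bQ$-Cartier. We write $a(F)$ for the log discrepancy of a divisor $F$ over $X$. The conditions lc, klt and plt are tested on all such divisors. An \emph{lc place} is a divisor $F$, exceptional or not, with $a(F)=0$. Its center on $X$ is an \emph{lc center}. We say that $X$ is \emph{of klt type} at a point if some neighbourhood of the point underlies a klt pair.

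For a $\bQ$-divisor $D$ we write $\sO(D)=\sO(\lfloor D\rfloor)$, viewed as a sheaf of rational functions, and $H^i(X,D)=H^i(X,\sO(D))$. Over an affine base, positivity of divisors is always meant relative to the base. The \emph{standard} coefficients are $1$ and the numbers $1-1/d$ with $d\geq 1$ an integer.

\subsection{Results on surfaces and threefolds}\label{sec:inputs}
We freely use the birational geometry of surfaces, including relative Kawamata--Viehweg vanishing \cite{Tan18}, \cite[\S 3.3, 10.4]{Kol13}. In dimension at most three, projective log resolutions exist and can be chosen to carry a relatively ample exceptional divisor \cite{CP19,KW}.

Suppose that $p>5$. Let $(Y,\Theta)$ be a $\bQ$-factorial dlt threefold pair, projective over a variety, such that $K_Y+\Theta$ is $\bQ$-linearly equivalent to an effective divisor. Then the MMP can be run, with or without scaling, and it terminates. If the pair is klt and $K_Y+\Theta$ is big, the log canonical model exists. For these facts see \cite{HX15,Bir16,Wal18} and \cite[\S 9]{BMP}. We need four more results.

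\begin{theorem}[{\cite[Theorem 9]{Kol21}, \cite[Proposition 10]{Arv}}]\label{thm:dlt}
Let $(T,B)$ be an lc threefold pair with $p>5$. There is a projective crepant birational morphism $g\colon(Y,\Theta)\to(T,B)$ from a dlt pair, and an effective Cartier divisor $F$, such that $\Supp F=\operatorname{Exc}(g)\subset\lfloor\Theta\rfloor$ and $-F$ is $g$-ample.
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.3 and 3.1, Lemma 2.1]{BK23}}]\label{thm:BK}
Let $(Y,\Theta)$ be a dlt threefold pair with $p>5$.
\begin{enumerate}
\item Let $\mu\colon W\to Y$ be a log resolution. Let $N\sim_{\bQ,\mu}K_W+\Psi$ be a $\bZ$-divisor, where $\lfloor\Psi\rfloor=0$ and $\mu_*\Psi\leq\Theta$. Then $R^i\mu_*\sO_W(N)=0$ for $i>0$.
\item If $P$ is a $\bQ$-Cartier $\bQ$-divisor with $\{P\}\leq\Theta$, then $\sO_Y(P)$ is Cohen--Macaulay.
\item Every component $S$ of $\lfloor\Theta\rfloor$ is normal. If $Y$ is $\bQ$-factorial and $N$ is a $\bZ$-divisor, then $\sO_Y(N)/\sO_Y(N-S)\cong\sO_S(N_S)$ for a $\bZ$-divisor $N_S\sim_\bQ N|_S-B$, where $0\leq B\leq\Diff_S(0)$.
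\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.1]{HX15}, \cite[\S 5]{DW22}}]\label{thm:HX}
Let $\sO$ be a normal two-dimensional local ring, essentially of finite type over $k$, with $p>5$. Let $S\to\Spec\sO$ be projective and birational. If $(S,\Gamma)$ is klt with standard coefficients and $-(K_S+\Gamma)$ is ample, then $(S,\Gamma)$ is globally $F$-regular. That is, for every $\bZ$-divisor $D\geq0$ the map $\sO_S\to F^e_*\sO_S(\lceil(p^e-1)\Gamma\rceil+D)$ splits for some $e>0$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{Kaw22}}]\label{thm:BS}
There is an integer $p_0\geq5$ with the following property. Let $S$ be a projective klt surface. Assume that $\kappa(S,K_S)=-\infty$ and $p>5$, or that $\kappa(S,K_S)=0$ and $p>p_0$. Then $\Omega^{[1]}_S$ has no subsheaf isomorphic to $\sO_S(B)$ with $B$ a big $\bZ$-divisor.
\end{theorem}

This $p_0$ is the constant of Theorem \ref{thm:B}.

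\subsection{Adjunction to an lc place}

\begin{notation}\label{not:place}
Let $X=\Spec R$ be a normal affine fourfold with function field $K$, and let $\Delta\geq0$ satisfy $K_X+\Delta\sim_\bQ0$. We do not require the pair to be lc. Let $E$ be a divisor over $X$ with $a(E)=0$, whose center $Z$ has positive dimension. Write $v=\ord_E$. Let $t$ be a uniformizer of $v$, let $L$ be its residue field, and denote residues by $f\mapsto\bar f$.

Choose a rational $4$-form $\omega$ with a simple pole along $E$, and let $\omega_L$ be its residue. Put $K_X=\dv\omega$, and write $r(K_X+\Delta)=\dv\sigma$ with $r>0$ and $\sigma\in K$. For every $F$ over $X$ we have $a(F)=1+\ord_F\omega-\frac1r\ord_F\sigma$. In particular $v(\sigma)=0$.

A \emph{model of $L$} is a normal variety $T$, projective over $Z$, with function field $L$. A \emph{divisor of $L$} is a prime divisor $\Sigma$ on some model. We put
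\[
K_T=\dv\omega_L,\qquad \Delta_T=\tfrac1r\dv\bar\sigma-K_T,\qquad a(\Sigma)=1+\ord_\Sigma\omega_L-\tfrac1r\ord_\Sigma\bar\sigma .
\]
Thus $K_T+\Delta_T\sim_\bQ0$, and $a(\Sigma)$ is the log discrepancy of $\Sigma$ for the sub-pair $(T,\Delta_T)$. We say that $E$ has \emph{klt different} if $a(\Sigma)>0$ for every divisor $\Sigma$ of $L$.
\end{notation}

\begin{lemma}\label{lem:adjunction}
Let $T$ be a model of $L$.
\begin{enumerate}
\item For every prime divisor $\Sigma\subset T$ there is a divisor $F\neq E$ over $X$ with $a(F)=a(\Sigma)$, whose center is the image of $\Sigma$ in $Z$.
\item There is a $\bZ$-divisor $N$ on $T$ such that $\overline{f/t^n}\in H^0(T,nN)$ whenever $f\in R$ and $v(f)\geq n\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift to $K$ the functions that embed $T$ in a projective space over $Z$, and normalize the graph of the resulting rational map. We get a projective birational $W\to X$ on which $E$ is a divisor mapping birationally onto $T$. Each $\Sigma$ determines a point of $E$ of codimension two in $W$. By resolution of surfaces we may arrange that $W$ is regular at this point, and that $E$, $\dv\omega$ and $\dv\sigma$ have simple normal crossings (snc) there. Only finitely many $\Sigma$ require a modification of $W$.

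The blow-up of this point gives $F$, since $a(E)=0$. For (2), take the coefficient of $\Sigma$ in $N$ to be its coefficient in $(\dv_Wt-E)|_E$.
\end{proof}

\begin{lemma}\label{lem:tie}
Let $(X,\Delta)$ be an affine lc fourfold pair with $K_X+\Delta\sim_\bQ0$, and let $Z$ be a minimal lc center of positive dimension.
\begin{enumerate}
\item If only one lc place has center $Z$, then it has klt different.
\item Suppose that $\dim Z\leq2$ and that $X$ is of klt type at the generic point $\eta$ of $Z$. Then $\Delta$ can be replaced by another divisor as in Notation \ref{not:place}, such that some $E$ with center $Z$ has klt different and
\begin{equation}\label{eq:fano}
\Delta\geq\epsilon\dv h_0\quad\text{for some $\epsilon>0$ and some $0\neq h_0\in R$ with $v(h_0)>0$.}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma \ref{lem:adjunction}(1) and the minimality of $Z$.

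For (2) we break ties at $\eta$, where the dimension is at most three. There is $\Delta_0\geq0$ on $X$ with $K_X+\Delta_0\sim_\bQ0$ that is klt at $\eta$. Indeed, take such a divisor near $\eta$, and clear its negative part with a function that is a unit at $\eta$.

Over a neighbourhood of $\eta$, take a log resolution of $\Delta$, $\Delta_0$ and the ideal of $Z$. Let $\sO(-M)$ be the pullback of this ideal, and let $F_0\geq0$ be exceptional with $-F_0$ ample. Put $F=M+\delta F_0$ with $0<\delta\ll1$. Let $c$ be the minimum of $a(E_i;X,\Delta_0)/\operatorname{coeff}_{E_i}F$ over the lc places $E_i$ of $(X,\Delta)$ on the resolution. After perturbing $F$, it is attained at a single divisor $E$. The center of $E$ is $Z$ because $\delta$ is small.

Choose $h_0\in R$ whose divisor on the resolution is $jF$ plus a general very ample divisor, and put
\[
\Delta_\epsilon=(1-\epsilon)\Delta+\epsilon\bigl(\Delta_0+\tfrac cj\dv h_0\bigr).
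\]
For every small $\epsilon>0$, the pair $(X,\Delta_\epsilon)$ is lc near $\eta$ and $E$ is its only lc place there.

Take a smooth model $T$ of $L$ on which the divisors $(\Delta_\epsilon)_T$ are supported on one snc divisor, and let $\Sigma$ be a component of this divisor. We apply Lemma \ref{lem:adjunction}(1). If $\Sigma$ dominates $Z$, its log discrepancy for $\Delta_\epsilon$ is positive. Otherwise its log discrepancy for $\Delta$ is positive, by minimality of $Z$, and the same then holds for $\Delta_\epsilon$ when $\epsilon$ is small. So $E$ has klt different for $\Delta_\epsilon$.
\end{proof}

\section{Vanishing theorems for log Calabi--Yau pairs}\label{sec:vanishing}

In this section $p>5$.

\subsection{Surfaces}

\begin{proposition}\label{prop:surface}
Let $(S,\Gamma)$ be a projective dlt surface pair with $K_S+\Gamma\sim_\bQ0$, and put $C=\lfloor\Gamma\rfloor$. Let $N\sim_\bQ K_S+\Psi+H$ be a $\bZ$-divisor, where $0\leq\Psi\leq\Gamma$ and $H$ is nef, big, and positive on each component of $C$. Assume that $C\neq0$, or $\kappa(S,\Gamma)\geq1$, or $p>p_0$. Then $H^1(S,N)=0$.
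\end{proposition}

\begin{proof}
Call a curve \emph{interior} if it is not contained in $C$. An interior curve $\Sigma$ with $\Sigma^2<0$ avoids the nodes of $C$. Otherwise it is not in $\Supp\Gamma$, and on the minimal resolution it has $K$-degree at most $-2$, hence non-negative self-intersection. So $(S,\Gamma+\epsilon\Sigma)$ is dlt. Therefore $\Sigma$ can be contracted, and the image of $(S,\Gamma)$ is again dlt.

\emph{Step 1: a differential form.} Moving a small multiple of $\lfloor\Psi\rfloor$ into $H$, we may assume that $\lfloor\Psi\rfloor=0$. Write $\Psi=\Psi_C+\Psi'$, where $\Psi_C$ is the part supported on $C$. The divisor $Q=N-K_S-\Psi_C\sim_\bQ H+\Psi'$ is big, so any curve on which $Q$ is non-positive has negative self-intersection. Contract such interior curves one at a time, to get $\mu\colon S\to S_1$.

The big divisor $Q_1=\mu_*Q$ is positive on all curves, hence ample. By the negativity lemma, $Q_+=\mu^*Q_1$ satisfies $Q-\Psi'\leq Q_+\leq Q$. Thus $\lceil Q_+\rceil=N-K_S$, and $H^1(S,N)$ is dual to $H^1(S,-Q_+)$.

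We have $H^1(S,-nQ_+)=0$ for $n\gg0$. Indeed, on a log resolution $\tilde S$ this group embeds in the dual of $H^1(\tilde S,K_{\tilde S}+\lceil nQ_+\rceil)$. That group is zero by relative vanishing over $S_1$ and Serre vanishing on $S_1$.

Suppose that $H^1(S,N)\neq0$. Then for some $e\geq0$ there is a non-zero $\xi\in H^1(S,-p^eQ_+)$ whose Frobenius image in $H^1(S,-p^{e+1}Q_+)$ is zero. Represent $\xi$ by a cocycle $(u_i-u_j)$ with $u_i\in k(S)$. There is $g\in k(S)$ such that each $g-u_i^p$ is a local section of $\sO_S(-p^{e+1}Q_+)$. Since $\xi\neq0$, the function $g$ is not a $p$-th power, so $\theta=dg\neq0$.

Regard $\theta$ as a rational section of $\Omega^{[1]}_{S_1}(\log C)$, and let $B$ be its divisor. As $Q_1$ is integral away from $C$, we have $B\geq p^{e+1}Q_1$. So $B$ is big.

If $C=0$, this contradicts Theorem \ref{thm:BS}: we always have $\kappa(K_{S_1})\leq0$, and $\kappa(S,\Gamma)\geq1$ forces $\kappa(K_{S_1})=-\infty$. From now on $C\neq0$.

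\emph{Step 2: a Mori fiber space.} Bigness of $B$ is preserved by contractions. So we may assume that $S_1$ has no interior curve of negative self-intersection. Fix a component $C_0$ of $C$, and repeatedly contract extremal rays on which $C_0$ is positive. This is a $(K_{S_1}+\Gamma-C_0)$-MMP. It contracts only components of $C$ other than $C_0$, and it ends with a Mori fiber space.

Suppose that the base is a curve. A general fiber $F\cong\mathbb P^1$ meets $C$ transversally in at most two points. Then $\Omega^1(\log C)|_F$ is an extension of $\omega_F(C|_F)$ by $\sO_F$, so it has no subsheaf of positive degree. This contradicts $B\cdot F>0$.

So the base is a point. Pulling back the image of $C_0$ gives a non-zero nef effective divisor on $S_1$ supported on $C$. Hence $B\cdot C_1>0$ for some component $C_1$ of $C$.

\emph{Step 3: restriction to $C_1$.} Multiply $\theta$ by a rational function so that $C_1\not\subset\Supp B$. At each point of $C_1$ the pair $(S_1,C)$ is formally toric \cite[3.32, 3.35]{Kol13}. Let $C_2$ be the second toric boundary curve, and let $m$ be the index of the point, so that $C_1\cdot C_2=1/m$.

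Choose a basis of characters $\chi_1,\chi_2$ with $\dv\chi_1=C_1+bC_2$ and $\dv\chi_2=mC_2$. Write $\theta=f_1\,d\log\chi_1+f_2\,d\log\chi_2$. Then $\dv f_i\geq B$. If $C_2\not\subset C$, the residue along $C_2$ gives moreover
\begin{equation}\label{eq:gain}
\dv(bf_1+mf_2)\geq B+C_2 .
\end{equation}
The residue of $\theta$ along $C_1$ is $f_1|_{C_1}$. It is a rational function with divisor at least $B|_{C_1}$, so it is zero. Therefore $\theta$ restricts to a non-zero form $f_2\,d\log\chi_2$ on $C_1$, on which $\chi_2$ is a local coordinate.

Let $\Xi=\Diff_{C_1}(C-C_1)$. It has coefficient $1$ at the nodes of $C$ and $1-1/m$ elsewhere. Let $\Xi^*$ be obtained from $\Xi$ by raising the coefficient to $1$ wherever $p\mid m$. By \eqref{eq:gain}, the restricted form has divisor at least $B|_{C_1}-\Xi^*$. Hence
\[
\deg(K_{C_1}+\Xi)\leq0<\deg(K_{C_1}+\Xi^*).
\]
So $C_1\cong\mathbb P^1$, and $\Xi$ has at least three points, one of them of index $m\geq7$. The only possibility is $(\frac12,\frac12,1-\frac1m)$. But then $\deg\Xi^*=2$, a contradiction.
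\end{proof}

\subsection{Threefolds}

\begin{theorem}\label{thm:vanishing}
Let $f\colon T\to Z$ be a projective surjective morphism onto an affine variety of positive dimension. Let $(T,\Delta)$ be a klt threefold pair with $K_T+\Delta\sim_\bQ0$, and let $P$ be an ample $\bQ$-Cartier $\bQ$-divisor with $\{P\}\leq\Delta$. Assume that $\Delta$ is big, or $\dim Z\ge2$, or $p>p_0$. Then $H^1(T,P)=0$.
\end{theorem}

\begin{proof}
We may assume that $f_*\sO_T=\sO_Z$. Fix a closed point $o\in Z$; we shrink $Z$ around $o$ as needed.

Let $c$ be the lc threshold of $\fm_o\sO_T$ on $(T,\Delta)$. Put $H=\frac cj\sum_{i=1}^j\dv h_i$, where $j\gg0$ and the $h_i$ are general combinations of fixed generators of $\fm_o$. Then $(T,\Delta+f^*H)$ is lc but not klt, and its lc centers lie over $o$. Indeed, on a log resolution the moving parts of the $\dv h_i$ contain no stratum, they have bounded multiplicities on the strata, and at most three of them pass through any point.

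\emph{Step 1: a sequence of models.} Apply Theorem \ref{thm:dlt} to this pair to get $g\colon Y\to T$ and $F$. Let $(T_0,\Theta)$ be a small dlt $\bQ$-factorialization of $Y$. Let $P_0$ be the pullback to $T_0$ of the ample divisor $g^*P-\epsilon F$, where $0<\epsilon\ll1$.

Put $D=\lfloor\Theta\rfloor$. Write the pullback of $H$ as $M+H_0$, where $\Supp M=D$ and $H_0$ has no component in $D$. Then $0\leq H_0\leq\Theta-D$, so $H_0$ contains no stratum of $D$. For rational $s\geq0$ put
\[
P_s=P_0-sM\sim_\bQ P_0+sH_0 .
\]
For $0<\delta\ll1$, run a $(K_{T_0}+\Theta+\delta H_0)$-MMP, first over $Y$ and then over $Z$ with scaling of $P_0$. We keep the same letters for strict transforms.

We obtain models $T_0,\dots,T_l$ and numbers $0=s_0\leq\dots\leq s_l<s_{l+1}=\infty$. The divisor $P_s$ is nef on $T_i$ for $s_i\leq s\leq s_{i+1}$, and $T_i\dashrightarrow T_{i+1}$ is crepant for $P_{s_{i+1}}$. Each step is crepant for $K+\Theta$ and is an isomorphism outside $H_0$. So it is an isomorphism at the generic points of the strata of $D$, and all the pairs $(T_i,\Theta)$ are dlt. On $T_l$ the divisor $-M$ is nef, so $D$ is the whole fiber over $o$. In particular $D$ is connected on every $T_i$.

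On each $T_i$ the restriction of $P_s$ to a stratum of $D$ is big. This is because $P_0$ is the strict transform of an ample divisor on $Y$, and $H_0$ contains no stratum.

\emph{Step 2: changing the model.} On any model $W$ let $\Delta_W$ be the crepant transform of $\Delta$. On $T_i$ put
\[
N_s=\lceil P_s-\Delta_{T_i}\rceil\sim_\bQ K_{T_i}+\Psi_s+P_s,\qquad \Psi_s=\{\Delta_{T_i}-P_s\}.
\]
Away from $D$ we have $\Psi_s=\Delta-\{P\}$. Hence $\Psi_s\leq\Theta$ and $(T_i,\Psi_s)$ is klt. For a log resolution $\mu\colon W\to T_i$ we then have
\[
R\mu_*\sO_W(\lceil\mu^*P_s-\Delta_W\rceil)=\sO_{T_i}(N_s).
\]
In degree zero this follows from the klt condition, and in higher degrees from Theorem \ref{thm:BK}(1). Thus $H^1(T_i,N_s)\cong H^1(T_{i+1},N_s)$ for $s=s_{i+1}$.

Since $\epsilon$ is small, $N_0$ does not change if $P_0$ is replaced by the pullback of $P$. So the same argument gives $H^1(T,P)\cong H^1(T_0,N_0)$.

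\emph{Step 3: changing $s$.} We claim that $H^1(T_i,N_{s'})\to H^1(T_i,N_s)$ is surjective for $s_i\leq s\leq s'\leq s_{i+1}$. At a jumping number $s$, the divisor $N_s$ drops by a reduced part of $D$. We remove its components one at a time. By Theorem \ref{thm:BK}(3), each successive quotient has the form $\sO_S(N_S)$, where $S$ is a component of $D$ and
\[
N_S\sim_\bQ K_S+\Psi+P_s|_S,\qquad 0\leq\Psi\leq\Gamma:=\Diff_S(\Theta-S).
\]
So the claim follows from Proposition \ref{prop:surface}, once we check its last hypothesis.

Suppose that $\lfloor\Gamma\rfloor=0$, so that $D=S$. If $\Delta$ is big, let $B$ be a large Cartier multiple of the big divisor $\Theta-S$. If $\dim Z\geq2$, let $B=0$. In both cases $\sO(B)$ has two sections, of the same order $n$ along $S$, whose ratio is non-constant on $S$. In the second case this holds because $\ord_S$ restricts to a divisorial valuation of $k(Z)$. Thus $\kappa(S,(B-nS)|_S)\geq1$. Now $-S$ is $\bQ$-linearly equivalent to a positive multiple of $H_0\leq\Theta-S$. So $\kappa(S,\Gamma)\geq1$, and the claim is proved.

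On $T_l$, for every $j$ we have $\sO(N_s)\subset\fm_o^j\sO(N_{s_l})$ when $s\gg0$. By the claim and the theorem on formal functions, $H^1(T_l,N_{s_l})$ vanishes at $o$. Going backwards with Steps 2 and 3, so does $H^1(T,P)$.
\end{proof}

\section{The graded ring of an lc place}\label{sec:graded}

We use Notation \ref{not:place}, and assume that $E$ has klt different and that $p>5$. Put $I_n=\{f\in R\mid v(f)\geq n\}$. Sending $f\in I_n$ to $\overline{f/t^n}\,y^n$ embeds
\[
G=\bigoplus_{n\geq0}I_n/I_{n+1}
\]
in $L[y]$. We have $G_0=\sO(Z)$.

\begin{proposition}\label{prop:model}
There is a model $T$ of $L$, and an ample $\bQ$-Cartier $\bQ$-divisor $P$ on $T$, with the following properties.
\begin{enumerate}
\item $\Delta_T\geq\{nP\}$ for all $n\geq0$. In particular $(T,\Delta_T)$ is a klt pair.
\item If \eqref{eq:fano} holds, then $\Delta_T$ is big.
\item $G$ is contained in $A=\bigoplus_{n\geq0}H^0(T,nP)y^n$.
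\item The ideal $\fc=\{c\in A\mid cA\subset G\}$ defines a finite subset of $T=\Proj A$.
\end{enumerate}
\end{proposition}

The proof takes up the rest of this section.

\subsection{The Cartier operator}
As $K_X$ need not be $\bQ$-Cartier, we work with all of its multiples at once. For $n,m\in\bZ$ put
\[
G_{n,m}=\bigl\{\overline{f/t^n}\ \big|\ f\in H^0(X,-mK_X),\ v(f)\geq n\bigr\},\qquad \sG=\bigoplus_{n,m}G_{n,m}y^nz^m .
\]
This is a bigraded subring of $L[y^{\pm1},z^{\pm1}]$ with fraction field $L(y,z)$. Its part of $z$-degree zero is $G$. It has non-zero elements in every $z$-degree, and it contains $\bar\sigma z^r$.

Let $\mathrm C$ be the Cartier operator on top forms, and put $\Omega=\omega_L\wedge\frac{dy}y\wedge dz$. Define $\phi\colon L(y,z)\to L(y,z)$ by $\mathrm C(f\Omega)=\phi(f)\Omega$. It satisfies $\phi(u^pf)=u\phi(f)$. For $g\in L$,
\[
\phi\bigl(g\,y^{pn}z^{pm+p-1}\bigr)=\frac{\mathrm C(g\omega_L)}{\omega_L}\,y^nz^m,
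\]
and $\phi$ kills the other bidegrees. On $X$, the inequality $\dv(f\omega)\geq p(m+1)K_X$ implies $\dv\mathrm C(f\omega)\geq(m+1)K_X$. Since $\mathrm C$ preserves logarithmic poles and commutes with residues, we obtain
\begin{equation}\label{eq:stable}
\phi(\sG)\subset\sG .
\end{equation}

Fix $0\neq h_0\in R$ with $n_0=v(h_0)>0$, and let $g_0y^{n_0}\in G$ be its initial form. If \eqref{eq:fano} holds, we take the function $h_0$ given there, and we assume that $r\epsilon\geq1$. In that case $\bar\sigma z^r/(g_0y^{n_0})\in\sG$.

Let $\sG'\subset\sG$ be a finitely generated bigraded $\sO(Z)$-subalgebra with the same fraction field. We require it to contain $\bar\sigma z^r$ and $g_0y^{n_0}$, and also their ratio if \eqref{eq:fano} holds.

There is a smooth variety $V$ with a projective birational $\mathbb G_m^2$-equivariant morphism $V\to\Spec\sG'$, such that $\dv_V\Omega$ has snc support. To construct it, let $g_iy^{n_i}z^{m_i}$ be generators of $\sG'$. Take a smooth model $T'$ of $L$ on which $\dv\omega_L$ and the $\dv g_i$ are supported on an snc divisor. The normalization of $\Spec_{T'}\sO_{T'}[g_iy^{n_i}z^{m_i}]$ is toroidal, and is projective and birational over $\Spec\sG'$. Let $V$ be a projective toroidal resolution of it.

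Let $w$ be the valuation of an invariant prime divisor of $V$. Its restriction to $L$ is $d\cdot\ord_\Sigma$, for some integer $d\geq0$ and some divisor $\Sigma$ of $L$. The usual toric computation gives
\begin{equation}\label{eq:discrepancy}
1+w(\Omega)=d(1+\ord_\Sigma\omega_L)+w(z)=d\,a(\Sigma)+\tfrac1rw(\bar\sigma z^r)\geq0 .
\end{equation}
So $\Omega$ has at most simple poles on $V$. Let $\sN$ be its divisor of zeros, and put
\[
\sA=H^0(V\setminus\Supp\sN,\sO_V)\supset\sG' .
\]
Let $\mathcal W$ be the set of valuations of invariant prime divisors of $V$ not contained in $\sN$. A homogeneous element lies in $\sA$ if and only if every $w\in\mathcal W$ is non-negative on it. For $w\in\mathcal W$ with $d>0$, the integer \eqref{eq:discrepancy} is positive and at most $1$. Hence
\begin{equation}\label{eq:one}
d(1+\ord_\Sigma\omega_L)+w(z)=1\qquad\text{and}\qquad a(\Sigma)\leq1/d .
\end{equation}

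The following lemma is our substitute for an extension theorem.

\begin{lemma}\label{lem:tower}
Let $u_1,\dots,u_l\in\sA$ be homogeneous. There is a non-zero homogeneous $h\in G$ such that $h\cdot k[u_1,\dots,u_l]\subset\sG$.
\end{lemma}

\begin{proof}
Locally on $V$, the form $\Omega$ is a unit times $\prod x_i^{a_i}\bigwedge d\log x_i$, with all $a_i\geq0$. If $q=p^e\geq\max a_i$, then $\mathrm C^e(\sO_V\Omega)$ is generated by $\prod x_i^{\min(a_i,1)}\bigwedge d\log x_i$. So we can fix $e$ such that
\[
\phi^e\colon F^e_*\sO_V\to\sO_V(\sN)
\]
is surjective.

Choose $b$ with all $u_i\in H^0(V,b\sN)$. Let $H$ be a sufficiently ample divisor, and put $M_j=H+j\sN$. For $0\leq j<b$, the maps
\[
H^0(V,M_j)^{\otimes q}\longrightarrow H^0(V,qM_j)\xrightarrow{\ \phi^e\ }H^0(V,M_{j+1})
\]
are then surjective.

Suppose that a rational function $u$ satisfies $uH^0(M_j)\subset\sG$. Then $u^qH^0(qM_j)\subset\sG$, so $uH^0(M_{j+1})\subset\sG$ by \eqref{eq:stable}. Repeating this $b$ times, we get
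\[
uH^0(H)\subset\sG\ \Longrightarrow\ uH^0(H+b\sN)\subset\sG\ \Longrightarrow\ uu_iH^0(H)\subset\sG\ \text{ for all }i.
\]
Since $H^0(H)$ is a finite $\sG'$-module, some $u\neq0$ satisfies the first inclusion. By induction, $uH^0(H)\cdot k[u_1,\dots,u_l]\subset\sG$. Take a homogeneous component of a non-zero element of $uH^0(H)$, and multiply it by an element of $\sG$ of opposite $z$-degree.
\end{proof}

\subsection{Construction of the model}
We prove parts (1)--(3) of Proposition \ref{prop:model}.

As $E$ has klt different, there is a smooth model $T_0$ of $L$, with $\Delta_{T_0}$ snc, that contains every divisor $\Sigma$ of $L$ with $a(\Sigma)\leq1$; see \cite[2.36]{KM98}. Let $N$ be the divisor on $T_0$ given by Lemma \ref{lem:adjunction}(2). Put $A=\bigoplus_{n\geq0}\sA_{n,0}$.

For a prime divisor $\Sigma\subset T_0$, let $\pi_\Sigma$ be the minimum of $w(y)/d$ over those $w\in\mathcal W$ that restrict to a positive multiple $d\cdot\ord_\Sigma$. Set $\pi_\Sigma=\infty$ if there is no such $w$.

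If $gy^n\in A$, Lemma \ref{lem:tower} gives $h\neq0$ with $h(gy^n)^j\in G$ for all $j$. Letting $j\to\infty$, we see that $g\in H^0(T_0,nN)$. Valuations with $d=0$ impose no condition on $A$, since they have $w(y)\geq0$. Therefore
\[
A=\bigoplus_{n\geq0}H^0(T_0,nP_0)y^n,\qquad P_0=\sum_\Sigma\min(\pi_\Sigma,\operatorname{coeff}_\Sigma N)\,\Sigma .
\]
We have $-\frac1{n_0}\dv g_0\leq P_0\leq N$. By \eqref{eq:one}, the coefficient of $\Sigma$ in $P_0$ is an integer or has denominator at most $1/a(\Sigma)$. So only finitely many divisors $P_0$ arise as $\sG'$ and $V$ vary.

Each ring $A$ contains $\sG'\cap G$, and $\sG$ is an increasing union of algebras $\sG'$. Hence we can choose $\sG'$ and $V$ so that $G\subset A$. We fix this choice. In particular $P_0$ is big.

Write $\Delta_{T_0}=\Delta^+-\Delta^-$ as the difference of its positive and negative parts. The components of $\Delta^-$ have $\pi_\Sigma=\infty$, and adding such divisors to $P_0$ does not change its section ring. So $A$ is also the section ring of
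\[
P_0+j\Delta^-\sim_\bQ j\bigl(K_{T_0}+\Delta^++\tfrac1jP_0'\bigr),\qquad P'_0=P_0+\tfrac1{n_0}\dv g_0\geq0.
\]
For $j\gg0$ the pair on the right is klt. Its log canonical model over $Z$ is $T=\Proj A$. The pushforward $P$ of $P_0+j\Delta^-$ to $T$ is ample, with section ring $A$. This proves (3).

The birational contraction $T_0\dashrightarrow T$ contracts every $\Sigma$ with $\pi_\Sigma=\infty$. Indeed, the same construction applies to $P_0+\Sigma$, whose stable base locus contains $\Sigma$. So $\Delta_T\geq0$, and $P$ is the pushforward of $P_0$. If a coefficient of $P$ has denominator $d$, the corresponding coefficient $1-a(\Sigma)$ of $\Delta_T$ is at least $1-1/d$. This proves (1).

Assume \eqref{eq:fano}. Let $\Sigma$ be a component of the effective ample divisor $\dv g_0+n_0P$. As $\pi_\Sigma<\infty$, some $w\in\mathcal W$ lies over $\Sigma$, and it satisfies $w(g_0y^{n_0})>0$. By the choice of $\sG'$ we get $w(\bar\sigma z^r)>0$. Then $a(\Sigma)<1$ by \eqref{eq:discrepancy}. So $\Supp\Delta_T$ contains the support of an ample divisor, which proves (2).

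\subsection{The conductor}
We prove part (4). Let $\eta\in T$ be a point of codimension two, with local ring $\sO$ and homogeneous prime ideal $\fp\subset A$. It suffices to show that $\fc\not\subset\fp$.

Let $S\to\Spec\sO$ extract exactly the exceptional divisors with $a(\Sigma)\leq1$. The crepant boundary $\Delta_S$ is effective and klt. Let $\Gamma$ be the largest boundary with standard coefficients such that $\Gamma\leq\Delta_S$. We have $-(K_S+\Gamma)\sim_\bQ\Delta_S-\Gamma\geq0$. So, by the MMP for surfaces, the $\sO$-algebra
\[
\mathcal S=\bigoplus_{m\geq0}H^0\bigl(S,-m(K_S+\Gamma)\bigr)z^m
\]
is finitely generated. The surface $\Proj\mathcal S$, with the pushforward of $\Gamma$, satisfies the hypotheses of Theorem \ref{thm:HX}.

We claim that each $gz^m\in\mathcal S$ lies in $\sA$ after multiplication by a homogeneous element of $A\setminus\fp$. Only finitely many $w\in\mathcal W$ are negative on $gz^m$. So it is enough to show that $w(gz^m)\geq0$ whenever $w\in\mathcal W$ is zero on all homogeneous elements of $A\setminus\fp$.

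If $d=0$, then $w(z)\geq0$ because $\bar\sigma z^r\in\sG'$, and we are done. Suppose that $d>0$. Then $\Sigma$ has a center on $\Spec\sO$. By \eqref{eq:one}, it is a divisor on $S$ whose coefficient in $\Gamma$ is at least $1-1/d$. By \eqref{eq:one} again,
\[
w(gz^m)=d\Bigl(\ord_\Sigma g-m\bigl(\ord_\Sigma\omega_L+1-\tfrac1d\bigr)\Bigr)\geq0 .
\]
This proves the claim.

Let $A'\subset\sA$ be generated by $A$ and such multiples of the generators of $\mathcal S$. Lemma \ref{lem:tower} gives a homogeneous $0\neq h\in G$ with $hA'\subset\sG$. Replacing $h$ by a power, we may write $h=\gamma c_0$ with $\gamma\in\sO$ and $c_0\in A\setminus\fp$ homogeneous.

Apply Theorem \ref{thm:HX} with $D=\dv\gamma$, and express the splitting through the Cartier operator. We get $q=p^e$ and $gz^{q-1}\in\mathcal S$ such that $\mathrm C^e(\gamma g\,\omega_L)=\omega_L$. In other words, $\phi^e(\gamma gz^{q-1})=1$.

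Choose a homogeneous $c\in A\setminus\fp$ with $c^qgz^{q-1}/c_0\in A'$. For every $u\in A$,
\[
cu=\phi^e\bigl(h\cdot u^qc^qgz^{q-1}/c_0\bigr)\in\phi^e(hA')\subset\sG .
\]
Hence $c\in\fc\setminus\fp$. This completes the proof of Proposition \ref{prop:model}. \qed

\section{Normality in characteristic $>5$}\label{sec:normality}

\begin{theorem}\label{thm:graded}
In the situation of Notation \ref{not:place}, suppose that $p>5$ and that $E$ has klt different. Assume that \eqref{eq:fano} holds, or $\dim Z\geq2$, or $p>p_0$. Then $G=A$. In particular $G$ is finitely generated and normal, and $Z$ is normal.
\end{theorem}

\begin{proof}
Let $U\subset T$ be the complement of the finite set defined by $\fc$. The sheaves $\sO_T(nP)$ are Cohen--Macaulay by Theorem \ref{thm:BK}(2). Together with Theorem \ref{thm:vanishing}, this gives
\begin{equation}\label{eq:U}
H^0(U,nP)=A_n\quad(n\geq0),\qquad H^1(U,nP)=0\quad(n\geq1).
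\end{equation}
Since $\Proj(A/\fc)$ is finite, there are also integers $b$ and $n_1$ such that
\begin{equation}\label{eq:bounded}
\dim_kA_n/G_n\leq b\qquad\text{for }n\geq n_1 .
\end{equation}

\emph{Step 1: lifting $A$.} Choose $f_1,\dots,f_l\in R$ whose initial forms lie in $\fc$, have positive degree, and define an affine cover $\{U_i\}$ of $U$. For a non-empty index set $J$, put $f_J=\prod_{i\in J}f_i$ and $U_J=\bigcap_{i\in J}U_i$. Consider the ring
\[
R_J=\{f\in R[1/f_J]\mid v(f)\geq0\},
\]
filtered by $v$. The rings $G$ and $A$ agree after inverting an element of $\fc$. So the $n$-th graded piece of $R_J$ is $H^0(U_J,nP)$.

Let $R_n$ be the zeroth cohomology of the \v Cech complex formed by the rings $R_J/\{v\geq n\}$. It is an $R$-algebra containing $R/I_n$. By \eqref{eq:U} we have $R_1=A_0$, and exact sequences
\[
0\to A_n\to R_{n+1}\to R_n\to0\qquad(n\geq1).
\]

Fix a closed point $x\in Z$, and let $(\hat R,\fm)$ be the completion of $R$ at $x$. It is a normal domain. Put
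\[
\tilde R=\varprojlim_n\,(R_n\otimes_R\hat R).
\]
This ring is complete for a filtration $(\tilde I_n)$ whose graded ring is $\hat A=A\otimes_R\hat R$.

By excellence, $\hat A$ is a finite product of Noetherian normal graded domains of dimension four. So $\tilde R$ is a finite product of Noetherian local domains of dimension four. Non-zero elements of $R$ are non-zero-divisors on $\tilde R$, because their initial forms are non-zero-divisors on $\hat A$. If $A$ is generated in degrees at most $\ell$, then $\tilde I_{\ell i}\subset\tilde I_1^{\,i}$ for all $i$.

Moreover, for each $j$ we have $I_n\subset\fm^j$ when $n\gg0$. To see this, take a birational model $W$ of $X$ with a regular closed point $x'\in E$ over $x$, as in the proof of Lemma \ref{lem:adjunction}. Then $I_n\subset\fm_{x'}^n$. By Zariski's subspace theorem \cite[\S 10]{Abh}, the $\fm_{x'}$-adic topology induces the $\fm_x$-adic topology on the normal ring $\sO_{X,x}$. This proves the assertion, and shows that $\hat R\subset\tilde R$.

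\emph{Step 2: $\tilde R$ is finite over $\hat R$.} Put $M_j=\tilde R/\fm^j\tilde R$. For fixed $j$ and $n\gg0$, the $n$-th graded piece of $M_j$ is a quotient of $(A_n/G_n)\otimes_R\hat R$. By \eqref{eq:bounded},
\[
\dim_kM_j/\tilde I_1^{\,i}M_j\leq b\ell\, i+O(1)\qquad(i\to\infty).
\]
So $M_j$ has dimension at most one, and its multiplicity in dimension one is bounded independently of $j$.

Suppose that $\fm\tilde R$ is contained in a prime $\mathfrak q$ of dimension one. Then the length of $\tilde R_{\mathfrak q}/\fm^j\tilde R_{\mathfrak q}$ is bounded in $j$. So $\fm^j\tilde R_{\mathfrak q}=0$ for some $j$, which is impossible because $\fm$ contains a non-zero-divisor. Hence $\tilde R/\fm\tilde R$ is finite over $k$. As $\tilde R$ is $\fm$-adically separated and $\hat R$ is complete, $\tilde R$ is a finite $\hat R$-module. It is torsion-free, since its factors are domains of dimension four.

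\emph{Step 3: $\tilde R=\hat R$.} Let $Q=\tilde R/\hat R$, and let $Q_n\subset Q$ be the image of $\tilde I_n$. Then
\[
Q_n/Q_{n+1}=(A_n/G_n)\otimes_R\hat R .
\]
By Step 2, a power of $\tilde I_1$ lies in $\fm\tilde R$. So \eqref{eq:bounded} and the Artin--Rees lemma show that $Q_{n_1}$ has dimension at most one.

Each $A_n/G_n$ is supported on $Z$. If $Z$ is a divisor, this module is zero at the generic point of $Z$, because $A_n$ and $G_n$ both have rank one. So in all cases $Q$ is supported in codimension at least two. Since $\hat R$ is normal and $\tilde R$ is torsion-free, we get $Q=0$.

Thus $A_n/G_n$ vanishes at every closed point of $Z$, and $G=A$. In particular $\sO(Z)=H^0(T,\sO_T)$ is normal.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
The statements are local, and trivial when $Z$ is a point. So we may assume that $X$ is affine, $K_X+\Delta\sim_\bQ0$ and $\dim Z\geq1$.

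Theorem \ref{thm:B} follows from Lemma \ref{lem:tie}(1) and Theorem \ref{thm:graded}. This includes the case of Theorem \ref{thm:A} in which $Z$ is a divisor. The other cases of Theorem \ref{thm:A} follow from Lemma \ref{lem:tie}(2) and Theorem \ref{thm:graded}.
\end{proof}

\section{Non-normal plt centers in characteristics $3$ and $5$}\label{sec:examples}

We prove Theorem \ref{thm:C}. For $p=2$, take the product of the threefold in \cite[Theorem 1.1]{CT19} with $\mathbb A^1$.

For $p\in\{3,5\}$ we start from a del Pezzo surface of degree one that has a $p$-torsion divisor class and a cuspidal anticanonical curve. For $p=5$, such a surface also underlies the counterexample to vanishing in \cite{ABL}. In $\mathbb P(1,1,2,3)$, with coordinates $s,t,x,y$, let
\[
S_0=\bigl(y^2+sxy-x^3=t^{6-p}g\bigr),\qquad
g=\begin{cases}y&\text{if }p=3,\\ xy+s^2y-sx^2&\text{if }p=5.\end{cases}
\]
The anticanonical pencil is spanned by $s$ and $t$. It consists of Weierstrass cubics, and its base point is a smooth point of $S_0$. Up to a constant, the discriminant is $s^3t^9$ for $p=3$, and $s^5t^5(t-3s)^2$ for $p=5$.

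Exactly one member $C$ of the pencil is cuspidal, and the other singular members are nodal. For $p=3$, $C=(s=0)$, with cusp at $(0:1:-1:-1)$. For $p=5$, $C=(t=3s)$, with cusp at $(1:3:-1:3)$. At the cusp, the derivative of the equation with respect to $s$ (for $p=3$) or $t$ (for $p=5$) is non-zero. So $S_0$ is smooth along $C$, and all of its singularities are of type $A_n$.

Substituting $g=0$ in the equation shows that $\dv g=p\Lambda$, where $\Lambda=(x=y=0)$. Put $\tau=\Lambda-(s=0)$, so that $p\tau=\dv(g/s^p)$. The curve $\Lambda$ is not a member of the pencil, so $\tau$ has order exactly $p$ in the class group.

The pair $(S_0,\frac56C)$ is lc, with a single lc place $E$ lying over the cusp. Let $S\to S_0$ be the weighted blow-up that extracts $E$. We write $C$ for the strict transform and $\tau$ for the pullback. For rational $b$ slightly smaller than $\frac56$, the pair $(S,E+bC)$ is plt and $-(K_S+E+bC)$ is ample.

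Consider the threefold
\[
\pi\colon V=\Spec_S\bigoplus_{n\in\bZ}\sO_S(n\tau)z^n\longrightarrow S .
\]
Away from the $A_n$ points, $\pi$ is a $\mathbb G_m$-bundle. Over those points, $V$ is \'etale locally toric. We have $K_V\sim\pi^*K_S$, so $(V,B)$ is plt, where $B=\pi^*(E+bC)$.

The function $\lambda=z^ps^p/g$ is a unit on $V$, and it makes $V$ finite over $S\times\mathbb G_m$. Since $\tau$ has order $p$, we have $H^0(V,\sO_V)=k[\lambda^{\pm1}]$. On the other hand, $\tau$ is principal near $E$. So $\lambda$ is a $p$-th power on $\pi^{-1}(E)$.

Choose $m>0$ such that $H=-m(K_V+B)$ is Cartier, and let
\[
X=\Spec\bigoplus_{n\geq0}H^0(V,nH).
\]
Let $\Delta$ be the cone over $B$, and let $Z=\lfloor\Delta\rfloor$ be the cone over $\pi^{-1}(E)$. On the total space of $\sO_V(-H)$, the crepant pullback of $\Delta$ is the pullback of $B$ plus $1-\frac1m$ times the zero section; see \cite[\S 3.1]{Kol13}. So $(X,\Delta)$ is a plt fourfold pair.

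The rational function $\lambda^{1/p}$ on $Z$ is integral over $\sO(Z)$. It is not regular, because $Z$ contains the curve of vertices $\Spec k[\lambda^{\pm1}]$. Hence $Z$ is not normal. \qed

\begin{thebibliography}{BMP+23}

\bibitem[Abh98]{Abh} S. S. Abhyankar, \emph{Resolution of singularities of embedded algebraic surfaces}, 2nd ed., Springer, 1998.

\bibitem[AB26]{AB} R. Ajit and S. Bhutani, \emph{Kov\'acs vanishing for excellent log canonical threefolds}, arXiv:2611.33321.

\bibitem[Arv23]{Arv} E. Arvidsson, \emph{On a vanishing theorem for birational morphisms of threefolds in positive and mixed characteristics}, arXiv:2302.04420.

\bibitem[ABL22]{ABL} E. Arvidsson, F. Bernasconi and J. Lacini, \emph{On the Kawamata--Viehweg vanishing theorem for log del Pezzo surfaces in positive characteristic}, Compos. Math. 158 (2022).

\bibitem[AP23]{AP} E. Arvidsson and Q. Posva, \emph{Normality of minimal log canonical centers of threefolds in mixed and positive characteristic}, arXiv:2302.07329.

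\bibitem[Ber19]{Ber19} F. Bernasconi, \emph{Non-normal purely log terminal centres in characteristic $p\geq3$}, Eur. J. Math. 5 (2019); arXiv:1802.04896.

\bibitem[BK23]{BK23} F. Bernasconi and J. Koll\'ar, \emph{Vanishing theorems for threefolds in characteristic $p>5$}, Int. Math. Res. Not. (2023); arXiv:2012.08343.

\bibitem[BMP+23]{BMP} B. Bhatt, L. Ma, Zs. Patakfalvi, K. Schwede, K. Tucker, J. Waldron and J. Witaszek, \emph{Globally $+$-regular varieties and the minimal model program for threefolds in mixed characteristic}, Publ. Math. IH\'ES 138 (2023).

\bibitem[Bhu25]{Bhu} S. Bhutani, \emph{On Kawamata--Viehweg vanishing for surfaces of del Pezzo type over imperfect fields}, arXiv:2509.18397.

\bibitem[Bir16]{Bir16} C. Birkar, \emph{Existence of flips and minimal models for 3-folds in char $p$}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).

\bibitem[CT19]{CT19} P. Cascini and H. Tanaka, \emph{Purely log terminal threefolds with non-normal centres in characteristic two}, Amer. J. Math. 141 (2019).

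\bibitem[CP19]{CP19} V. Cossart and O. Piltant, \emph{Resolution of singularities of arithmetical threefolds}, J. Algebra 529 (2019).

\bibitem[DH16]{DH16} O. Das and C. D. Hacon, \emph{On the adjunction formula for 3-folds in characteristic $p>5$}, Math. Z. 284 (2016).

\bibitem[DW22]{DW22} O. Das and J. Waldron, \emph{On the log minimal model program for 3-folds over imperfect fields of characteristic $p>5$}, J. Lond. Math. Soc. 106 (2022); arXiv:1911.04394.

\bibitem[HM10]{HM10} C. D. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type II}, J. Amer. Math. Soc. 23 (2010).

\bibitem[HW19]{HW19} C. D. Hacon and J. Witaszek, \emph{On the rationality of Kawamata log terminal singularities in positive characteristic}, Algebr. Geom. 6 (2019).

\bibitem[HW23]{HW23} C. D. Hacon and J. Witaszek, \emph{On the relative minimal model program for fourfolds in positive and mixed characteristic}, Forum Math. Pi 11 (2023).

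\bibitem[HX15]{HX15} C. D. Hacon and C. Xu, \emph{On the three dimensional minimal model program in positive characteristic}, J. Amer. Math. Soc. 28 (2015).

\bibitem[Kwk22]{Kaw22} T. Kawakami, \emph{Bogomolov--Sommese vanishing and liftability for surface pairs in positive characteristic}, Adv. Math. 409 (2022).

\bibitem[Kaw97]{Kaw97} Y. Kawamata, \emph{On Fujita's freeness conjecture for 3-folds and 4-folds}, Math. Ann. 308 (1997).

\bibitem[Kol13]{Kol13} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge University Press, 2013.

\bibitem[Kol21]{Kol21} J. Koll\'ar, \emph{Relative MMP without $\bQ$-factoriality}, Electron. Res. Arch. 29 (2021).

\bibitem[Kol22]{Kol23} J. Koll\'ar, \emph{Families of stable 3-folds in positive characteristic}, arXiv:2206.02674.

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

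\bibitem[KW21]{KW} J. Koll\'ar and J. Witaszek, \emph{Resolution and alteration with ample exceptional divisor}, arXiv:2102.03162.

\bibitem[P\u{a}u07]{Pau07} M. P\u{a}un, \emph{Siu's invariance of plurigenera: a one-tower proof}, J. Differential Geom. 76 (2007).

\bibitem[Sch09]{Sch09} K. Schwede, \emph{$F$-adjunction}, Algebra Number Theory 3 (2009).

\bibitem[Tan18]{Tan18} H. Tanaka, \emph{Minimal model program for excellent surfaces}, Ann. Inst. Fourier 68 (2018).

\bibitem[Wal18]{Wal18} J. Waldron, \emph{The LMMP for log canonical 3-folds in characteristic $p>5$}, Nagoya Math. J. 230 (2018).

\end{thebibliography}

\end{document}
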